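# Saturated Estimates for Perturbed Natural Gradient Flows: Applications to Stationary Nash Equilibria of LQ Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether an infinite-horizon linear-quadratic (LQ) differential game with positive definite weights has a stationary linear feedback Nash equilibrium. Stabilizability is shown to be insufficient: we give a game with four states and two scalar inputs that has no such equilibrium, although either player can stabilize the plant alone. Controllability, in contrast, guarantees an equilibrium for two players with scalar inputs, for any number of players sharing an input space, and for any number of players whose joint input matrix is invertible. These results hold in every state dimension, with no smallness condition. The proofs treat the game as a perturbed natural gradient flow of one regulator problem and use a saturated estimate valid for all stabilizing gains.

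## 1 Introduction

The linear quadratic regulator (LQR) has a simple existence theory: a stabilizable plant with positive definite weights has a stabilizing optimal gain. Starr and Ho [14] introduced the counterpart with several decision makers. In its most common form, the plant and the cost of player $i$ are

$$\dot x=Ax+\sum_{i=1}^N B_iu_i,\qquad J_i=\int_0^\infty \left(x^TQ_ix+u_i^TR_iu_i\right)dt, \tag{1}$$

with $Q_i\succ0$ and $R_i\succ0$. A stationary linear feedback Nash equilibrium corresponds to a stabilizing solution of $N$ coupled algebraic Riccati equations [1, 7]. Whether the hypotheses that suffice for LQR also guarantee such a solution is a long-standing question.

The available existence results are restrictive. Papavassilopoulos, Medanic and Cruz [11] applied Brouwer's theorem when $A$ is sufficiently stable relative to the weights, or when related conditions on auxiliary problems hold. Scalar states are well understood [7], weakly coupled systems are treated by perturbation [10], and certain games with many players are solved under structural conditions on the costs [4]. Recent work on a discrete-time variant describes the infinite-horizon theory as largely open [15]. Nonexistence is known with indefinite weights [7], and solvability on all finite horizons need not give a stationary equilibrium [12]. We know of no earlier counterexample of the form (1) with a stabilizable plant.

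Our formulation resembles the robustness analysis of Cui, Jiang and Sontag [5]. They bound the LQR gradient from below, on the whole set of stabilizing gains, by a saturating function $ar/(b+r)$ of the cost gap $r$. A lower bound on a closed-loop Gramian is the main ingredient. They deduce that gradient flows tolerate disturbances below the saturation level. For the natural gradient flow, they pair the gradient with $K-K^*$ in a weighted inner product.

We regard the players' self-interest as a disturbance acting on the natural gradient flow of the total cost $\sum_iJ_i$. This disturbance need not be small, so the theorems of [5] do not apply directly. A different pairing, however, gives a saturated estimate in which the disturbance has a favorable sign. The estimate bounds the cost below saturation, and it always bounds the total damping of the closed loop. Bounded damping alone does not bound the gain, as the characteristic polynomial $s^2+s+\omega^2$ shows. The remaining work is to exclude such fast oscillations.

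The paper makes three contributions. Write $B=[B_1,\dots,B_N]\in\mathbb R^{n\times m}$.

1. The existence question has a negative answer under the LQR hypotheses, even if every pair $(A,B_i)$ is stabilizable (Theorem 5.4).
2. If $(A,B)$ is controllable, an equilibrium exists for all weights in the three classes named in the abstract, and for two players with $\operatorname{rank}B=n$ (Theorem 5.1). For any number of players with $\operatorname{rank}B=n$, one exists for almost all weights (Theorem 5.2).
3. Once the controllable part has an equilibrium, the only obstruction is a resonance with an uncontrollable mode (Theorem 5.3).

We do not decide whether every controllable game has an equilibrium. In particular, general plants with $3\le m<n$ are not covered.

Section 2 collects notation and standard facts. Section 3 proves the saturated estimate, and Section 4 studies rest points of perturbed flows. Section 5 treats games, and Section 6 concludes.

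## 2 Notations and Preliminaries

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\operatorname{sym}G=(G+G^T)/2$, and $\langle K,L\rangle_Y=\operatorname{Tr}(K^TLY)$. The imaginary unit is $\mathbf i$, and $B^+$ is the pseudoinverse of $B$.

Throughout, $(A,B)$ is stabilizable, $A_K=A-BK$, and $\mathcal G=\{K: A_K\text{ is Hurwitz}\}$. For $K\in\mathcal G$, set

$$\tau(K)=\operatorname{Tr}(BK),\qquad \delta(K)=-\operatorname{Tr}A_K=\tau(K)-\operatorname{Tr}A>0 .$$

Splitting a real square matrix $G$ into its symmetric and skew parts gives

$$\|G\|_F^2=2\|\operatorname{sym}G\|_F^2-\operatorname{Tr}(G^2). \tag{2}$$

**Lemma 2.1** (Lyapunov equation [13]). *For $K\in\mathcal G$, the unique solution of $A_K^TH+HA_K+M=0$ is*
$$H=\mathcal L_K(M):=\int_0^\infty e^{A_K^Tt}Me^{A_Kt}\,dt .$$

In particular, $\mathcal L_K$ is order preserving. Given $Q\succ0$, define

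$$P_K=\mathcal L_K(Q+K^TK),\quad \mathcal J(K)=\operatorname{Tr}P_K,\quad X_K=\mathcal L_K(I),\quad \nu(K)=\|X_K^{1/2}A_KX_K^{-1/2}\|_F .$$

**Lemma 2.2** (LQR [3, 5, 13]). *Exactly one $K^*\in\mathcal G$ satisfies $K^*=B^TP_{K^*}$. With $P^*=P_{K^*}$,*
$$P_K-P^*=\mathcal L_K\big((K-K^*)^T(K-K^*)\big),\qquad K\in\mathcal G. \tag{3}$$
*The sublevel sets of $\mathcal J$ are compact subsets of $\mathcal G$.*

The next lemma is a classical trace computation.

**Lemma 2.3.** *Let $K\in\mathcal G$, $M\succ0$, $H=\mathcal L_K(M)$ and $F=H^{1/2}A_KH^{-1/2}$. Then*
$$\operatorname{sym}F\prec0,\qquad \operatorname{Tr}(MH^{-1})=2\delta(K),\qquad \|\operatorname{sym}F\|_F\le\delta(K).$$

*Proof.* The Lyapunov equation reads $F+F^T=-H^{-1/2}MH^{-1/2}$. Take traces, and note that the Frobenius norm of a definite matrix is at most the absolute value of its trace. ∎

## 3 A Saturated Estimate for the Natural Gradient

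Up to a factor of two, the natural gradient of $\mathcal J$ is $K-B^TP_K$. Put

$$\tau^*=\tau(K^*),\qquad \bar\kappa=\lambda_{\min}\big((P^*)^{-1/2}Q(P^*)^{-1/2}\big),\qquad \kappa(r)=\frac{\bar\kappa\, r}{\|P^*\|+r}.$$

The function $\kappa$ is strictly increasing and saturates at $\bar\kappa>0$.

**Theorem 3.1.** *For every $K\in\mathcal G$,*
$$\langle K,\,K-B^TP_K\rangle_{P_K^{-1}}\ \ge\ \tau(K)-\tau^*+\kappa\big(\mathcal J(K)-\mathcal J(K^*)\big). \tag{4}$$

*Proof.* The left side equals $\operatorname{Tr}(KP_K^{-1}K^T)-\tau(K)$. By Lemma 2.3 with $M=Q+K^TK$, this is
$$\tau(K)-2\operatorname{Tr}A-\operatorname{Tr}(QP_K^{-1}).$$
It vanishes at $K^*$, so it also equals
$$\tau(K)-\tau^*+\operatorname{Tr}\big(Q((P^*)^{-1}-P_K^{-1})\big).$$
By (3), the matrix $Z=(P^*)^{-1/2}(P_K-P^*)(P^*)^{-1/2}$ has eigenvalues $z_k\ge0$. The last trace is at least
$$\bar\kappa\operatorname{Tr}\big(I-(I+Z)^{-1}\big)=\bar\kappa\sum_k\frac{z_k}{1+z_k}\ge\bar\kappa\,\frac{\operatorname{Tr}Z}{1+\operatorname{Tr}Z}.$$
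Finally, $\operatorname{Tr}Z\ge(\mathcal J(K)-\mathcal J(K^*))/\|P^*\|$. ∎

## 4 Rest Points of Perturbed Natural Gradient Flows

For a smooth disturbance $W:\mathcal G\to\mathbb R^{m\times n}$, consider

$$\dot K=-(K-B^TP_K)+W(K). \tag{5}$$

The rest points that occur as the disturbance is gradually switched on form the set

$$\mathcal R=\{K\in\mathcal G:\ K-B^TP_K=\theta W(K)\text{ for some }\theta\in[0,1]\}.$$

A rest point is *nondegenerate* if the Jacobian of the vector field there is invertible.

**Theorem 4.1.** *If $\mathcal J$ is bounded on $\mathcal R$, then (5) has a rest point. If, in addition, all its rest points are nondegenerate, their number is odd.*

*Proof.* Choose $c>\sup_{\mathcal R}\mathcal J$. The open set $U=\{\mathcal J<c\}$ has compact closure in $\mathcal G$, and no map $K\mapsto K-B^TP_K-\theta W(K)$ with $\theta\in[0,1]$ vanishes on $\partial U$. These maps therefore have the same Brouwer degree on $U$ [6].

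For $\theta=0$, the only zero is $K^*$. The Jacobian there is the identity, because (3) gives $P_K-P^*=O(\|K-K^*\|^2)$. Hence the degree is one, which proves both claims. ∎

The next lemma turns a bound on damping into a bound on cost.

**Lemma 4.1.** *Let $(A,B)$ be controllable, and let $\delta$ be bounded on $\mathcal K\subset\mathcal G$. Then $\mathcal J$ is bounded on $\mathcal K$ under either of the following conditions:*

1. *$B^TP_KB$ is bounded on $\mathcal K$;*
2. *$B$ has full column rank, and $B^TX_KB$ and $\nu(K)$ are bounded on $\mathcal K$.*

*Proof.* Assume condition 1, and put
$$\tilde A=P_K^{1/2}AP_K^{-1/2},\qquad \tilde B=P_K^{1/2}B,\qquad \tilde K=KP_K^{-1/2}.$$
Then $\tilde B$ is bounded, and $\|\tilde K\|_F^2\le2\delta(K)$ by Lemma 2.3. By the same lemma,
$$\tilde A=P_K^{1/2}A_KP_K^{-1/2}+\tilde B\tilde K$$
has bounded symmetric part. Since $\operatorname{Tr}(\tilde A^2)=\operatorname{Tr}(A^2)$, identity (2) shows that $\tilde A$ is bounded. Therefore
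$$P_K^{1/2}[B,AB,\dots,A^{n-1}B]=[\tilde B,\tilde A\tilde B,\dots,\tilde A^{n-1}\tilde B]$$
is bounded. The controllability matrix has a right inverse, so $P_K$ is bounded.

Under condition 2, we have $K=B^+(A-A_K)$. Thus $Q+K^TK\preceq c(I+A_K^TA_K)$ for a constant $c$ independent of $K$. As $A_K$ commutes with $e^{A_Kt}$,
$$P_K\preceq c\,(X_K+A_K^TX_KA_K)\preceq c\,(1+\nu(K)^2)X_K .$$
This gives condition 1. ∎

## 5 Application to LQ Nash Games

### 5.1 Preliminaries of LQ Games

Consider (1), with $B_i\in\mathbb R^{n\times m_i}$ nonzero. Replacing $B_i$ by $B_iR_i^{-1/2}$, we take $R_i=I$. Stack the gains of the strategies $u_i=-K_ix$ into a matrix $K$.

**Definition 5.1.** A gain $K\in\mathcal G$ is an *equilibrium* if no player $i$ can lower $J_i$, for any initial state, by changing $K_i$ while keeping the closed loop stable.

The cost matrix of player $i$ is $P_i=\mathcal L_K(Q_i+K_i^TK_i)$. With the other gains fixed, this player faces an LQR problem for the stabilizable pair $(A_K+B_iK_i,B_i)$. By Lemma 2.2, a gain $K\in\mathcal G$ is an equilibrium if and only if

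$$K_i=B_i^TP_i,\qquad A_K^TP_i+P_iA_K+Q_i+K_i^TK_i=0,\qquad i=1,\dots,N. \tag{6}$$

These are the coupled algebraic Riccati equations.

From now on $Q=\sum_iQ_i$, so that $P_K=\sum_iP_i$. Let the $i$th block of the disturbance be
$$W_i(K)=-B_i^T(P_K-P_i).$$
The rest points of (5) are then exactly the equilibria. With $\epsilon=1-\theta$, the set $\mathcal R$ is described by

$$K_i=B_i^TH_i,\qquad H_i=P_i+\epsilon\sum_{j\ne i}P_j,\qquad \epsilon\in[0,1]. \tag{7}$$

Let $q=\min_i\lambda_{\min}(Q_i)$. Each $H_i$ has the form $\mathcal L_K(M_i)$ with $M_i\succeq qI$, and

$$qX_K\preceq P_i\preceq H_i\preceq P_K,\qquad \epsilon P_K\preceq H_i. \tag{8}$$

**Lemma 5.1.** *Every $K\in\mathcal R$ satisfies*
$$\sum_i\operatorname{Tr}(B_i^TH_iB_i)+\kappa\big(\mathcal J(K)-\mathcal J(K^*)\big)\le\tau^*. \tag{9}$$
*Moreover, $\delta(K)$, $X_K^{-1}$ and $B^TX_KB$ are bounded on $\mathcal R$.*

*Proof.* By (7) and (8),
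$$\operatorname{Tr}(KP_K^{-1}K^T)\le\sum_i\operatorname{Tr}(K_iH_i^{-1}K_i^T)=\sum_i\operatorname{Tr}(B_i^TH_iB_i)=\tau(K).$$
The left side of (4) is therefore nonpositive, which gives (9). It follows that $\delta(K)\le\delta(K^*)$. Lemma 2.3 gives $\operatorname{Tr}X_K^{-1}=2\delta(K)$, and (8) gives $q\operatorname{Tr}(B^TX_KB)\le\tau^*$. ∎

**Remark 5.1.** If $\tau^*<\bar\kappa$, then (9) already bounds $\mathcal J$ on $\mathcal R$. In this case an equilibrium exists for any stabilizable plant. This is the analogue of the small-disturbance regime of [5]. The results below do not assume it.

### 5.2 Games with Controllable Plants

We first exclude fast oscillations in two situations.

**Lemma 5.2.** *If $\operatorname{rank}B=n$, then the matrices $A_K$, $K\in\mathcal R$, lie in a compact set of Hurwitz matrices.*

*Proof.* Since $BB^T\succ0$, Lemma 5.1 bounds both $X_K$ and $X_K^{-1}$. Hence $|\operatorname{Tr}(AA_K)|\le c\,\nu(K)$ for a constant $c$. Also,
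$$\operatorname{Tr}(BKA_K)=\sum_i\operatorname{Tr}(B_i^TH_iA_KB_i)=-\tfrac12\sum_i\operatorname{Tr}(B_i^TM_iB_i)\le0 .$$
Thus $\operatorname{Tr}(A_K^2)\ge\operatorname{Tr}(AA_K)$. By (2) and Lemma 2.3,
$$\nu(K)^2\le2\delta(K)^2+c\,\nu(K).$$
So $\nu(K)$, and hence $A_K$, is bounded. Every limit $\bar A$ of such matrices satisfies $\bar A^T\bar X+\bar X\bar A=-I$ for some $\bar X\succ0$, and is therefore Hurwitz. ∎

**Lemma 5.3.** *If $N=2$, $m_1=m_2=1$ and $\operatorname{rank}B=2$, then $\nu$ is bounded on $\mathcal R$.*

*Proof.* Suppose that $\nu=\nu(K)\to\infty$ along a sequence in $\mathcal R$. Write $X=X_K$ and $F=X^{1/2}A_KX^{-1/2}$. By Lemma 5.1, we may pass to a subsequence on which
$$F/\nu\to\Omega,\qquad X^{-1/2}\to C,\qquad X^{1/2}B\to D .$$
Here $\|\Omega\|_F=1$, and $\Omega$ is skew-symmetric by Lemma 2.3. Denote its nonzero eigenvalues by $\pm\mathbf i\omega_1,\dots,\pm\mathbf i\omega_p$, where $p\ge1$.

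For $s>0$, let $G_K(s)=K(\nu sI-A_K)^{-1}B$. Since $K=B^+(A-A_K)$,
$$G_K(s)=B^+(AX^{-1/2}-X^{-1/2}F)(\nu sI-F)^{-1}X^{1/2}B\ \longrightarrow\ G(s):=-B^+C\,\Omega(sI-\Omega)^{-1}D .$$
The $2\times2$ matrix $G$ is real rational and strictly proper. It has no real pole, because $\Omega$ is skew-symmetric and $\Omega(sI-\Omega)^{-1}$ vanishes on $\ker\Omega$.

The $i$th diagonal entry of $G_K(s)$ is $v_i^T(\nu sI-F_i)^{-1}v_i$, where $v_i=H_i^{1/2}B_i$ and $F_i=H_i^{1/2}A_KH_i^{-1/2}$. We have $\|v_i\|^2\le\tau^*$ by (9), and $\operatorname{sym}F_i\prec0$. This entry is therefore at most $\tau^*/(\nu s)$ in absolute value, so $G_{11}=G_{22}=0$.

On the other hand,
$$\det(I-G_K(s))=\frac{\det(\nu sI-A)}{\det(\nu sI-A_K)}\longrightarrow\frac{s^n}{\det(sI-\Omega)} .$$
We obtain the identity of rational functions
$$G_{12}(s)G_{21}(s)=1-\prod_{k=1}^p\frac{s^2}{s^2+\omega_k^2}. \tag{10}$$

The right side is positive for every real $s$, so $G_{12}$ has no real zero. Yet $s^2G_{12}G_{21}\to\sum_k\omega_k^2>0$ as $|s|\to\infty$. Both factors are strictly proper, so $sG_{12}(s)$ has the same nonzero limit at $+\infty$ and $-\infty$. The continuous function $G_{12}$ thus takes both signs on the real line, a contradiction. ∎

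These bounds give the main existence theorem.

**Theorem 5.1.** *Let $(A,B)$ be controllable. The game has an equilibrium for all $Q_1,\dots,Q_N\succ0$ in each of the following cases:*

- *(a) $B_1,\dots,B_N$ have the same range;*
- *(b) $\operatorname{rank}B=n$, and either $m=n$ or $N=2$;*
- *(c) $N=2$ and $m_1=m_2=1$.*

*Proof.* By Theorem 4.1, it suffices to bound $\mathcal J$ on $\mathcal R$.

(a) For each $i$, write $B=B_iL_i$. Then $B^TP_iB\preceq L_i^T(B_i^TH_iB_i)L_i$, which is bounded by (9). Sum over $i$ and apply Lemma 4.1 with condition 1.

(b) By Lemma 5.2, $BK$ is bounded, and it is enough to bound $K$. This is immediate if $m=n$. If $N=2$, each $K_iB_i=B_i^TH_iB_i$ is bounded. Hence so are
$$B_1K_1B_1\qquad\text{and}\qquad B_1K_1B_2=BKB_2-B_2K_2B_2 .$$
Since $B$ has a right inverse, $B_1K_1$ is bounded. The columns of $K_1$ lie in the range of $B_1^T$, so $K_1$ is bounded. The same argument bounds $K_2$.

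(c) If $\operatorname{rank}B=1$, use (a). Otherwise, Lemmas 5.1 and 5.3 verify condition 2 of Lemma 4.1. ∎

When three or more players have overlapping inputs, a bound on $BK$ no longer directly bounds $K$. A parity argument handles this case for almost all weights.

We use three standard facts about semialgebraic sets [2]:

- A nonempty semialgebraic set $S$ satisfies $\dim(\bar S\setminus S)<\dim S$.
- If a semialgebraic family indexed by $\epsilon>0$ has finite fibers along a sequence $\epsilon\to0$, then near $\epsilon=0$ it is a finite disjoint union of continuous semialgebraic graphs.
- Each such graph has a convergent Puiseux expansion at $\epsilon=0$.

**Theorem 5.2.** *If $\operatorname{rank}B=n$, the game has an equilibrium for Lebesgue almost every tuple $\mathbf Q=(Q_1,\dots,Q_N)$ of positive definite matrices.*

*Proof.* We first remove two null sets of weights.

For a tuple $\mathbf H$ of symmetric matrices, put $K_i=B_i^TH_i$ and
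$$\Phi_i(\mathbf H)=-(A_K^TH_i+H_iA_K+K_i^TK_i).$$
Then $\Phi$ is a polynomial map from a Euclidean space to itself. Let $\mathcal N$ be the set of finite limits of $\Phi(\mathbf H)$ along sequences with $\|\mathbf H\|_F\to\infty$. It lies in a projection of $\bar S\setminus S$, where
$$S=\big\{\big(\mathbf H/(1+\|\mathbf H\|_F),\ \Phi(\mathbf H)\big)\big\}.$$
Since $\dim S$ equals the dimension of the space of tuples, $\mathcal N$ is null.

Next fix $\epsilon\in(0,1)$. For each $K\in\mathcal G$, the map $\mathbf Q\mapsto\mathbf H$ in (7) is affine with invertible linear part. Hence $(K,\mathbf Q)\mapsto(K_i-B_i^TH_i)_i$ is a submersion. By parametric transversality [9], all solutions of (7) are nondegenerate for almost every $\mathbf Q$. Fix $\mathbf Q\notin\mathcal N$ with this property for every $\epsilon=1/k$, $k\ge2$.

By (8) and (9), $\epsilon\operatorname{Tr}(B^TP_KB)\le\tau^*$. By Lemma 2.3, $\|K\|_F^2\le2\delta(K)\|P_K\|$. Since $BB^T\succ0$, there is a constant $c$ such that all solutions of (7) satisfy
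$$\epsilon\,\mathcal J(K)\le c,\qquad \epsilon\|K\|_F^2\le c. \tag{11}$$
Theorem 4.1, applied to $(1-1/k)W$, now shows that (7) has an odd number of solutions at $\epsilon=1/k$. For small $\epsilon>0$, the solutions therefore form an odd number of semialgebraic branches $K(\epsilon)$.

Consider an unbounded branch. Write $K(t^d)=\gamma(t)$ for small $t>0$, where $\gamma$ is real meromorphic at $0$ and the integer $d\ge1$ is minimal. Let $p\ge1$ be the order of its pole. Along the branch,
$$\Phi_i(\mathbf H)=Q_i+\epsilon\sum_{j\ne i}(Q_j+K_j^TK_j),$$
and $\|\mathbf H\|_F\to\infty$. Because $\mathbf Q\notin\mathcal N$, the quantity $\epsilon\|K\|_F^2$ cannot tend to zero. Together with (11), this forces $d=2p$.

By Lemma 5.2, $A-B\gamma(t)$ extends analytically to $t=0$ with a Hurwitz value. Thus $\gamma(t)\in\mathcal G$ also for small $t<0$. Equation (7) is rational in $(\epsilon,K)$, so it continues to hold there. Since $d$ is even, $\epsilon\mapsto\gamma(-\epsilon^{1/d})$ is again an unbounded branch. It differs from the first by the minimality of $d$.

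The unbounded branches thus come in pairs, and some branch is bounded. Its limit at $\epsilon=0$ lies in $\mathcal G$ by Lemma 5.2 and solves (6). ∎

### 5.3 Games with Stabilizable Plants

Choose coordinates in which

$$A=\begin{pmatrix}A_0&A_{12}\\0&E\end{pmatrix},\qquad B_i=\begin{pmatrix}B_i^0\\0\end{pmatrix},\qquad Q_i=\begin{pmatrix}Q_i^0&T_i\\T_i^T&Q_i^1\end{pmatrix}, \tag{12}$$

where $(A_0,B^0)$ is controllable of dimension $n_0$ and $E$ is Hurwitz. We call the game with data $(A_0,B_i^0,Q_i^0)$ the *controllable part*.

For an equilibrium $K^0$ of that part, with cost matrices $P_i^0$, define the block matrix $\mathbf M(K^0)$ by
$$\mathbf M_{ii}=(A_0-B^0K^0)^T,\qquad \mathbf M_{ij}=-P_i^0B_j^0(B_j^0)^T\quad(j\ne i).$$
The following reduction parallels the linear equations for the affine terms in affine-quadratic games [8].

**Theorem 5.3.** *The game has an equilibrium if and only if, for some equilibrium $K^0$ of its controllable part, the equation*
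$$\mathbf M(K^0)\,Y+YE=-\operatorname{col}_i\,(T_i+P_i^0A_{12}) \tag{13}$$
*has a real solution $Y=\operatorname{col}_i(Y_i)$.*

*In particular, suppose that the controllable part falls under Theorem 5.1. Then there is a set of at most $Nn_0$ complex numbers, depending only on that part, such that an equilibrium exists whenever $E$ has no eigenvalue in this set.*

*Proof.* Write $K=(K^0,K^1)$, and let $(P_i^0,Y_i)$ be the first block row of $P_i$. The gain $K$ is stabilizing exactly when $F_0=A_0-B^0K^0$ is Hurwitz. The $(1,1)$ block of the Lyapunov equation for $P_i$ is the corresponding equation for the controllable part. Its $(1,2)$ block is
$$F_0^TY_i+Y_iE+P_i^0(A_{12}-B^0K^1)+T_i+(K_i^0)^TK_i^1=0. \tag{14}$$

If $K$ is an equilibrium, then $K_i^0=(B_i^0)^TP_i^0$ and $K_i^1=(B_i^0)^TY_i$. So $K^0$ is an equilibrium of the controllable part, and (14) becomes (13).

Conversely, given a solution of (13), set $K_i^1=(B_i^0)^TY_i$. Then $Y_i$ solves (14). For fixed $K$ that equation has a unique solution, since $F_0$ and $E$ are Hurwitz. Hence $Y_i$ is the $(1,2)$ block of $P_i$, and (6) holds.

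For the last claim, fix one equilibrium $K^0$. The Sylvester equation (13) is solvable whenever $E$ and $-\mathbf M(K^0)$ have no common eigenvalue. ∎

### 5.4 A Game without an Equilibrium

To turn the resonance in (13) into a counterexample, we need a controllable part with only one equilibrium, at which $\mathbf M$ has an eigenvalue with positive real part. Take $N=2$, $m_1=m_2=1$, and

$$A_0=\begin{pmatrix}2&5\\-5&2\end{pmatrix},\quad B^0=I_2,\quad Q_1^0=\begin{pmatrix}8&3\\3&10\end{pmatrix},\quad Q_2^0=\begin{pmatrix}10&-3\\-3&8\end{pmatrix}. \tag{15}$$

**Lemma 5.4.** *The only equilibrium of (15) is*
$$K^0=\begin{pmatrix}4&1\\-1&4\end{pmatrix},\qquad\text{with}\qquad P_1^0=\begin{pmatrix}4&1\\1&19/4\end{pmatrix},\quad P_2^0=\begin{pmatrix}19/4&-1\\-1&4\end{pmatrix}.$$

*Proof.* Substitution shows that these matrices solve (6), with closed-loop eigenvalues $-2\pm4\mathbf i$. For an arbitrary equilibrium, write
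$$A_0-K^0=\begin{pmatrix}-a_1&-b_1\\b_2&-a_2\end{pmatrix},\quad P_1^0=\begin{pmatrix}a_1+2&b_1+5\\b_1+5&c_1\end{pmatrix},\quad P_2^0=\begin{pmatrix}c_2&-b_2-5\\-b_2-5&a_2+2\end{pmatrix}.$$
For $\{i,j\}=\{1,2\}$, the entries of (6) are
$$a_i^2=12+2b_j(b_i+5),\qquad c_ib_j=b_i(a_1+a_2)+5a_j-13,\qquad 2a_jc_i=35-b_i^2. \tag{16}$$
Stability means $a_1+a_2>0$ and $a_1a_2+b_1b_2>0$.

Put $a=(a_1+a_2)/2>0$, $b=(b_1+b_2)/2$ and $t=(b_1-b_2)/(2a)$. Subtracting the two versions of the first equation in (16) gives
$$a_1=a-5t,\quad a_2=a+5t,\quad b_1=b+at,\quad b_2=b-at .$$
Adding them gives
$$(25+2a^2)t^2=2(b+2)(b+3)-a^2. \tag{17}$$

Eliminating $c_i$ from (16) yields $2a_j(2ab_i+5a_j-13)=b_j(35-b_i^2)$. Set
$$\Sigma=4a^2+(b+10)^2-a^2t^2 .$$
The sum of these two equations, simplified with (17), and their difference give
$$b(\Sigma-35)=26a-120,\qquad t\,\big(a(\Sigma+35)-130\big)=0. \tag{18}$$

**Case $t\ne0$.** Here $a(\Sigma+35)=130$. Eliminating $\Sigma$ from (18) gives
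$$b(35a-65)=a(60-13a), \tag{19}$$
which rules out $a=13/7$.

Suppose that $a>13/7$. Then (19) gives $b>-13a/35$, and (17) gives $a^2t^2<(b+2)(b+3)$. Hence
$$\Sigma>4a^2+15b+94>4a^2-6a+94>90 .$$
This implies $a(\Sigma+35)>130$, a contradiction.

Suppose that $a<13/7$. By (19),
$$(5-6a-b)(65-35a)=197a^2-505a+325 .$$
The quadratic has discriminant $-1075$, so it is positive and $b<5-6a$.

Stability gives $(25+a^2)t^2<a^2+b^2$. Since $25+2a^2<\frac65(25+a^2)$, equation (17) implies
$$\tfrac45b^2+10b<\tfrac{11}5a^2-12<0 .$$
Thus $b>-25/2$. As $15-6a>3$, the two bounds on $b$ give $|b+10|<15-6a$. Consequently,
$$a(\Sigma+35)<a\big(4a^2+(15-6a)^2+35\big)=120+20(a-1)(2a-3)(a-2)\le125 .$$
The last step holds because the triple product is nonpositive on $(0,1]$ and at most $1/4$ on $[1,2]$. This is again a contradiction.

**Case $t=0$.** Now $a^2=2(b+2)(b+3)$, or equivalently $2a^2=(2b+5)^2-1$. So $b>-2$ or $b<-3$. The first equation in (18) becomes
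$$26a=g(b):=9b^3+60b^2+113b+120 .$$

If $b>-2$, then $26a<\frac{26}{\sqrt2}(2b+5)<\frac{37}2(2b+5)$. However,
$$g(b)-\tfrac{37}2(2b+5)=(b+2)(3b+2)^2+30\left(b+\tfrac45\right)^2+\tfrac3{10}>0,$$
so there is no solution.

If $b<-3$, then $g'(b)>-4$ and $da/db=(2b+5)/a<-\sqrt2$. The function $g(b)-26a$ is therefore strictly increasing. Its only zero is $b=-4$, where $a=2$. Equation (16) then gives $c_i=19/4$. ∎

At this equilibrium,

$$\mathbf M=\begin{pmatrix}-2&-4&0&-1\\4&-2&0&-19/4\\-19/4&0&-2&-4\\1&0&4&-2\end{pmatrix}.$$

Let $y$ be the root with positive real part of
$$y^2+16=\mathbf i(y-19),\qquad\text{that is,}\qquad (y-\mathbf i/2)^2=-\tfrac{65}4-19\,\mathbf i .$$
The last number has modulus greater than $25$, so
$$(\operatorname{Re}y)^2>\tfrac12\left(25-\tfrac{65}4\right)=\tfrac{35}8>4 .$$
Thus $\mu:=y-2=\sigma+\mathbf i\omega$ has $\sigma>0$. Direct multiplication shows that
$$w^T\mathbf M=\mu w^T,\qquad w=(y,\,-4,\,4\mathbf i,\,\mathbf iy)^T .$$

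**Theorem 5.4.** *Consider the game (12) with controllable part (15) and*
$$E=\begin{pmatrix}-\sigma&-\omega\\ \omega&-\sigma\end{pmatrix},\quad A_{12}=0,\quad T_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad T_2=0,\quad Q_1^1=Q_2^1=I_2 .$$
*Then $Q_1,Q_2\succ0$, both $(A,B_1)$ and $(A,B_2)$ are stabilizable, and the game has no equilibrium.*

*Proof.* The Schur complements $Q_i^0-T_iT_i^T$ are positive definite. The matrix $E$ is Hurwitz, and each pair $(A_0,B_i^0)$ is controllable. This proves the first two assertions.

By Lemma 5.4 and Theorem 5.3, an equilibrium would give a solution of
$$\mathbf MY+YE=-\operatorname{col}(T_1,T_2).$$
The vector $v=(1,\mathbf i)^T$ satisfies $Ev=-\mu v$. Multiplying by $w^T$ on the left and by $v$ on the right gives $0=-y$, which is false. ∎

**Remark 5.2.** By Theorem 5.1(c), any perturbation of $A$ that makes this plant controllable restores an equilibrium. Thus controllability in that theorem cannot be weakened to stabilizability, even by each player separately.

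## 6 Conclusions

Stationary feedback Nash equilibria are rest points of a perturbed natural gradient flow, and a saturated estimate for that flow bounds their damping. For controllable plants, this led to existence with arbitrary positive definite weights in three classes of games, and with almost all weights when the players jointly actuate every state. For stabilizable plants, existence can fail through resonance with a stable uncontrollable mode, already with two scalar inputs.

Existence for all controllable games remains open. With three or more inputs, the determinant identity behind (10) involves several products of entries, and the sign argument of Lemma 5.3 no longer applies.
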